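# On Unlimited Sampling with Arbitrary Noise: The Exact Oversampling Law for Worst-Case Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Unlimited Sampling Theorem of Bhandari, Krahmer and Raskar recovers a bandlimited signal from its modulo samples. It tolerates only small bounded noise, and at a fixed noise level it needs an oversampling factor that is a power of the dynamic range $\mathsf{DR}$. We determine the optimal factor for i.i.d. noise of any size and distribution. It is $(1+o(1))\log\mathsf{DR}/C$, where $C$ is the capacity of the folded noise channel.

An arbitrarily small known jitter of the sampling times attains this value for all bounded bandlimited signals simultaneously, with no unfolded samples and no decay assumption. No sampler can do better. A time-interleaved clock attains the same value with a decoder that runs in time polynomial in $\log\mathsf{DR}$. For adversarial bounded noise we find the optimal rate to within one bit per sample. On the exactly uniform grid, short records are provably insufficient, but $O(\log^2\mathsf{DR})$ oversampling suffices under an energy bound.

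**Index Terms:** analog-to-digital conversion, bandlimited functions, channel capacity, jitter, modulo sampling.

## I. Introduction

### A. Unlimited Sampling and the Noise Bottleneck

A modulo converter with threshold $\lambda$ records its input modulo $2\lambda$, and so never saturates. Consider inputs of bandwidth $\Omega$ and amplitude at most $\beta$, sampled with period $T$. Write $\mathsf{DR}=\beta/\lambda$ for the dynamic range and $L=\pi/(\Omega T)$ for the oversampling factor.

Bhandari, Krahmer and Raskar [1] proved that $L\ge2\pi e$ suffices to undo the folding in the absence of noise. For noise bounded by $\nu\lambda$ with $\nu<1/4$, their Theorem 3 covers at most

$$\mathsf{DR}\le\tfrac12\,(L/\pi e)^{\log_2(1/4\nu)}.\tag{1}$$

For a given converter, the guaranteed dynamic range is thus polynomial in $L$. Unbounded noise is posed in [1] as an open problem.

### B. A Solution via Random Coding

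We regard the folded samples as a codeword sent through an additive channel on a circle. Its capacity is $C=\log(2\lambda)-h$, where $h$ is the differential entropy of the folded noise. Gaussian noise has $C>0$ at every variance, and a $b$-bit quantizer with subtractive dither has $C=b\log2$.

The input carries about $\log\mathsf{DR}$ nats per Nyquist interval, which suggests the condition $LC>\log\mathsf{DR}$. However, we cannot choose the code. It is the class of bandlimited functions, and many of its members agree closely over long stretches. We show that a slight jitter nevertheless makes it as good as a random code.

### C. Contributions and Overview of Results

Time is measured in Nyquist intervals. Our main result combines Theorems 1 and 2.

**Theorem (Unlimited Sampling with Arbitrary Noise).** *Fix an i.i.d. noise law with $C<\infty$ that is invariant under no nontrivial rotation of the circle. Fix also $\epsilon>0$, an accuracy, and a jitter size that is any positive fraction of $T$. There are $c,K>0$ such that the following holds for large $\mathsf{DR}$.*

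*If $L\ge(1+\epsilon)\log\mathsf{DR}/C$, then with probability at least $1-(S+1)e^{-cL}$, every admissible signal is recovered on $[0,S]$ to the given accuracy, up to a multiple of $2\lambda$, from its jittered samples in $[-KL,S+KL]$.*

*From fewer than $(1-\epsilon)S\log\mathsf{DR}/C$ samples, taken at any times, the worst-case probability of recovery tends to $0$ as $S,\mathsf{DR}\to\infty$.*

The two bounds meet when $\log\mathsf{DR}\ll S\le\mathsf{DR}^{o(1)}$. For example, a dithered $b$-bit converter reaches $\mathsf{DR}=2^{(1-o(1))bL}$, where (1) gives order $L^{b-2}$. Three further results complete the picture.

- **C1) Adversarial noise.** For every $\nu<1/2$, a fixed periodic clock replaces (1) by $\mathsf{DR}=(2\nu)^{-(1-o(1))L}$. The base $1/(2\nu)$ cannot be raised beyond $1/\nu$ (Theorem 3).
- **C2) Polynomial time.** The optimal oversampling factor is attained with $(\log\mathsf{DR})^{O(1)}$ operations (Theorem 4).
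- **C3) The uniform grid.** The main theorem is false without jitter (Proposition 1). Under an energy bound, $L=O(\log^2\mathsf{DR})$ suffices on the uniform grid for every noise law with $C>0$ (Theorem 5).

### D. Related Work

- **Noiseless recovery.** Romanov and Ordentlich [2] reach every $L>1$ by prediction, given energy and decay bounds. They note that their filter amplifies noise.
- **Bounded noise.** Yan et al. [3] sharpen the method of [1] to $(\pi/L)^N\mathsf{DR}+2^N\nu<1$ for some order $N$. This is still polynomial in $L$. Azar, Mulleti and Eldar [4] demonstrate robustness numerically, and Romero and Shafkulovska [5] study the stability of the inverse map.
- **Modulo quantization.** The closest work is that of Ordentlich et al. [6] and Boufounos [7]. In [6], stationary Gaussian inputs are unfolded by prediction from already unfolded samples, within a constant gap of the rate–distortion bound. In [7], random projections of a finite-dimensional vector give exponentially small error. We treat deterministic signals and general noise, and the leading constant has no gap.
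- **Borrowed tools.** We use Shannon's random coding [8], Landau's trace argument [9] and the standard proof of the strong converse [10]. Theorem 4 adapts multiscale phase estimation [11], and Theorem 5 adapts the predict-and-correct idea of [2], [6].

### E. Organization and Notation

Section II gives the model and Section III the impossibility results. Section IV proves the main theorem, and Section V gives the efficient algorithms.

We normalize $\Omega=\pi$ and $2\lambda=1$. Let $\mathbb T=\mathbb R/\mathbb Z$, and let $|x|_{\mathbb T}$ be the distance from $x$ to $\mathbb Z$. The measure of a set $E$ is $|E|$, and $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$.

The class $\mathcal B$ consists of the real bounded functions with spectrum in $[-\pi,\pi]$. They are entire, with $|g(x+iy)|\le\|g\|_\infty e^{\pi|y|}$ and $\|g'\|_\infty\le\pi\|g\|_\infty$. Unindexed constants $c,K>0$ may change from line to line. They never depend on $L$, $S$ or $\mathsf{DR}$.

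## II. Noisy Modulo Samples

### A. Mathematical Model

The signal lies in $\mathcal G=\{g\in\mathcal B:\|g\|_\infty\le\mathsf{DR}/2\}$. At known times $t_k$ we observe

$$y[k]=g(t_k)+\eta[k]\in\mathbb T.\tag{2}$$

Noise added before the fold gives (2) directly. Noise added after the fold, as in [1], gives (2) once we fold again. Our converse refers to (2).

Except in Section IV-C, the $\eta[k]$ are i.i.d. with law $\mu$ and independent of the clock. We put $C=\int_{\mathbb T}p\log p$ if $\mu$ has a density $p$, and $C=\infty$ otherwise. The *jittered clock* is

$$t_k=(k+\tau u_k)/L,\qquad u_k\text{ i.i.d. uniform on }[0,1),\quad 0<\tau\le1.\tag{3}$$

We say that $\tilde g$ *recovers $g$ on $J$ with accuracy $\alpha$* if $\sup_J|g-\tilde g-n|\le\alpha$ for some integer $n$.

The law $\mu$ is *aperiodic* if no nontrivial rotation preserves it. This is necessary for accurate recovery, since invariance under $x$ makes $g$ and $g+x$ indistinguishable.

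### B. Two Test Functions

The Donsker–Varadhan formula [12] states that $C$ is the supremum of $\mathbb E\psi(\eta)$ over continuous $\psi$ with $\int_{\mathbb T}e^\psi=1$. So for $0<R<C$ there are a real trigonometric polynomial $\psi$ and a number $\Gamma$ with

$$\int_{\mathbb T}e^\psi=1,\qquad R<\Gamma<\mathbb E\psi(\eta).\tag{4}$$

The function $e^\psi-1$ has a periodic primitive $H$ with $|H|\le1$.

Put $\hat\mu(q)=\mathbb Ee^{2\pi iq\eta}$. If $\mu$ is aperiodic, there are integers $q_1,\dots,q_s$ with greatest common divisor $1$ and $\hat\mu(q_j)\ne0$. The function $\xi(x)=\frac1s\sum_j\operatorname{Re}\big(e^{2\pi iq_jx}/\hat\mu(q_j)\big)$ satisfies

$$\mathbb E\,\xi(\eta+x)=1-\Theta(x),\qquad\Theta(x)=\frac1s\sum_j(1-\cos2\pi q_jx).\tag{5}$$

Here $\Theta>0$ on $\mathbb T\setminus\{0\}$.

## III. On Identifiability in the Presence of Noise

**Theorem 1 (Strong Converse).** *Let $0<C<\infty$ and $0<\epsilon<1$. Consider any decoder that uses at most $(1-\epsilon)S\log\mathsf{DR}/C$ samples, at arbitrary times, possibly chosen adaptively. Its worst-case probability, over finite-energy $g\in\mathcal G$, of recovering $g$ on $[0,S]$ with accuracy $1/2$ tends to $0$ as $S,\mathsf{DR}\to\infty$.*

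*Proof.* Put $\gamma=\epsilon/4$, $s_i=i/(1-\gamma)$ and $\varphi(t)=\operatorname{sinc}((1-\gamma)t)\operatorname{sinc}(\gamma t)$. Then $K=\sup_t\sum_i|\varphi(t-s_i)|$ is finite. Consider the signals

$$g=\sum_{1\le i\le(1-\gamma)S}a_i\,\varphi(\cdot-s_i),\qquad a_i\in3\mathbb Z\cap[0,\mathsf{DR}/(2K)].$$

They lie in $\mathcal G$, and eventually their number $\mathcal N$ satisfies $\log\mathcal N\ge(1-\epsilon/3)S\log\mathsf{DR}$. Since $a_i=g(s_i)-g(0)$, no output recovers two of them.

We may assume that the number $n$ of samples is the largest allowed. Condition on any randomness of the sampler and the decoder. The data then have density $\prod_kp(y[k]-g(t_k))$ on $\mathbb T^n$, and the $\mathcal N$ success regions are disjoint. Split each region according to whether the density exceeds $e^h$, where $h=(1-\epsilon/2)S\log\mathsf{DR}$. The average success probability is at most

$$\mathbb P\Big(\sum_{k\le n}\log p(\eta[k])>h\Big)+e^h/\mathcal N.$$

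The first term tends to $0$ by the law of large numbers, and the second by the choice of $h$. ∎

The next lemma supplies a bandlimited cutoff.

**Lemma 1.** *Let $I$ be a bounded interval, $n\ge2$ an integer, $\sigma>0$ and $W\ge4en/\sigma$. There is a function $w$ with spectrum in $[-\sigma,\sigma]$ and $0\le w\le1$ such that $w\ge1-e^{1-2n}$ on $I$, and $w(t)\le e^{1-2n}(W/d)^2$ whenever $d=\operatorname{dist}(t,I)\ge W$.*

*Proof.* Put $\omega=\sigma/(2n)$, and let $\chi$ be the probability density proportional to $(\sin\omega t/\omega t)^{2n}$. This power is at least $2/3$ for $|\omega t|\le n^{-1/2}$, so the normalizing factor is at most $\omega\sqrt n$. Hence $\chi$ has mass at most $(\omega x)^{1-2n}$ outside $[-x,x]$. Convolve $\chi$ with the indicator of the $W/2$-neighborhood of $I$, and use $\omega W/2\ge e$. ∎

**Proposition 1 (The Uniform Grid Needs Long Records).** *Let the noise be Gaussian with fixed variance, let $t_k=k/L$, and let $3\le L\le\sqrt{\mathsf{DR}}$. Consider any decoder that uses only the samples with $|k|\le\mathsf{DR}/8$. As $\mathsf{DR}\to\infty$, its worst-case probability of recovery on $[0,1]$ with accuracy $1/2$ is at most $1/2+o(1)$.*

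*Proof.* Apply Lemma 1 with $W=\mathsf{DR}/(8L)$, $I=[-W,W]$, $\sigma=\pi$ and $n=\lfloor\pi W/(4e)\rfloor$. The signal $g(t)=Lt\,w(t)$ has finite energy and $\|g\|_\infty\le2LW$, so $g\in\mathcal G$.

Its observed samples satisfy $|g(k/L)-k|\le\mathsf{DR}\,e^{1-2n}$, where $n\ge c\sqrt{\mathsf{DR}}$. The data for $g$ and for $0$ are therefore $o(1)$ apart in total variation. Since $g(1)-g(0)>2$, no output recovers both. ∎

## IV. Recovery Conditions and a Reconstruction Algorithm

### A. Overview of the Recovery Scheme

The decoder searches for a signal $\tilde g$ whose residuals look like noise on every short block. These residuals are $\eta[k]+f(t_k)$, where $f=g-\tilde g$.

Wherever $f$ is steep, the jitter makes its samples nearly uniform on $\mathbb T$. Such an $f$ passes the test on a set $E$ with probability about $e^{-\Gamma L|E|}$. The difficulty is that $E$ may be a small and irregular part of the record. The key estimate, Lemma 6, shows that only about $e^{RL|E|}$ distinguishable functions are steep on $E$ alone, whatever the shape of $E$.

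Fix $\tau\in(0,1]$, $\alpha\in(0,1/2)$, and $R,\Gamma,\psi$ as in (4). Throughout, $L$ is large and

$$\mathcal F=\{f\in\mathcal B:\|f\|_\infty\le e^{RL}\}.$$

We choose constants in the following order.

1. Put $c_0=10^{-4}$ and $\theta=c_0\Gamma/2400$.
2. Take $\epsilon\in(0,1/2)$ with $(1+\epsilon)^2(1+2\epsilon)R<(1-\epsilon)\Gamma$.
3. Put $W=\lceil4e\lceil RL\rceil/(\epsilon\pi)\rceil$ and $\varrho_i=\lceil(R+1)L\rceil+iW$.
4. Take constants $i_0\in\mathbb N$ and $K_0$ with $\varrho_{i_0}\le K_0L$ and $(1+\epsilon)^{i_0}c_0\theta>2K_0$. This is possible because $\varrho_i/L$ grows only linearly in $i$. Put $M=3K_0L$.
5. Take $\kappa>0$ with $150\kappa\le\min(c_0/2,\ \epsilon c_0\theta/K_0)$.

Let $\ell=\lceil\kappa L\rceil$. A *block* is an interval $[i\ell/L,(i+1)\ell/L)$ with $i\in\mathbb Z$. It contains $\ell$ samples, and its length lies in $[\kappa,2\kappa]$. For a block $B$, put

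$$\Psi_B(f)=\frac1\ell\sum_{t_k\in B}\psi(\eta[k]+f(t_k)),\qquad\Xi_B(f)=\frac1\ell\sum_{t_k\in B}\xi(\eta[k]+f(t_k)).$$

For a given center $j$, write $I_r=[j-r,j+r]$. Two functions are *close* on a set if $|f-f^*|_{\mathbb T}\le1/L$ there.

### B. Towards a Recovery Guarantee

#### 1) Localization

Recall that a ball of radius $X$ in a real $d$-dimensional normed space is covered by $(1+2X/\delta)^d$ balls of radius $\delta$.

**Lemma 2.** *Let $r\ge1$ be an integer. Let $\phi$ be entire and real on $\mathbb R$, with $|\phi(z)|\le e^{22r}$ for $|z-j|\le er$.*

*(a) The Taylor polynomial of $\phi$ at $j$ of degree $24r$ is within $e^{-2r}$ of $\phi$ on $I_r$.*

*(b) If $r\ge L^{1/3}$ and $X\ge1$, the functions of this kind with $|\phi|\le X$ on $I_r$ split into at most $(5XL^4)^{25r}$ classes of uniform diameter at most $3L^{-4}$ on $I_r$.*

*Proof.* By Cauchy's estimate, the $n$th Taylor term is at most $e^{22r-n}$ on $I_r$. This gives (a). For (b), cover the polynomials of degree at most $24r$ and norm at most $2X$ by balls of radius $L^{-4}$. ∎

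We shall also use the following observation.

$(*)$ If the derivatives of a family of functions have diameter at most $14L^{-4}$ on $I_r$, with $r\le M$, then sorting by $f(j)\bmod1$ splits the family into at most $3L$ classes of functions that are pairwise close on $I_r$.

**Lemma 3.** *Let $f\in\mathcal F$ and $|f'(t_*)|\ge\alpha$. There is a point $t_0$ with $|t_0-t_*|\le M$ such that $a=|f'(t_0)|\ge|f'(t_*)|$ and*

$$|f'(t_0+z)|\le ae^{7|z|}\qquad(z\in\mathbb C,\ |z|\le M).\tag{6}$$

*Proof.* Let $t_0$ maximize $|f'(t)|e^{-(t-t_*)^2/M}$ over $\mathbb R$, and put $d=t_0-t_*$. Then $\alpha e^{d^2/M}\le a\le\pi e^{RL}\le\alpha e^M$, so $|d|\le M$.

The function $F(z)=f'(t_0+z)e^{-(2dz+z^2)/M}$ satisfies $|F|\le a$ on $\mathbb R$. Moreover,

$$|F(x+iy)|\le\pi e^{RL+\pi|y|+(d^2+y^2)/M}\le ae^{M+\pi|y|+y^2/M}.$$

This is at most $ae^{6M}$ for $|y|=M$. The three-lines theorem gives $|F(x+iy)|\le ae^{6|y|}$ for $|y|\le M$. Hence $|f'(t_0+z)|\le ae^{6|y|+3|x|}\le ae^{7|z|}$ for $|z|\le M$. ∎

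If (6) holds with $a=|f'(t_0)|\ge\alpha$, we say that $f$ has a *peak* at $j=\lfloor t_0\rfloor$ of height $a$. Put $A=\log(a/\alpha)$. The peak is *low* if $A\le L^{1/3}$ and *high* otherwise. Its *order* is $r=\lceil\max(A,L^{1/3})\rceil\le\varrho_0$.

By (6), Lemma 2 applies to $f'$ at every integer radius between $r$ and $K_0L$. Take $X=e^{22r}$ and use $(*)$. We find that the functions with a peak of order $r$ at $j$ split into at most

$$e^{600r^2}\tag{7}$$

classes of functions that are pairwise close on $I_r$.

#### 2) The effect of jitter

Call a block $B$ *steep* for $f$ if some polynomial $P$ is monotone on $B$ and satisfies $|P|\ge L^2$ and $|f'-P|\le L^{-2}$ there.

**Lemma 4.** *Fix the noise sequence, a function $f^*$, and a finite union $E$ of blocks that are steep for $f^*$. The probability that some $f$ close to $f^*$ on $E$ has $\Psi_B(f)>\Gamma$ for all blocks $B\subset E$ is at most $\exp(-(\Gamma-K/L)L|E|)$.*

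*Proof.* On each block, let $Q$ be the primitive of $P$ that agrees with $f^*$ at the left endpoint. Then $|f-Q|_{\mathbb T}\le2/L$, so the event implies

$$\sum_{t_k\in E}\psi(\eta[k]+Q(t_k))\ge(\Gamma-2\|\psi'\|_\infty/L)\,L|E|.$$

Integrate by parts over the range of $t_k$, as in van der Corput's lemma. Since $1/P$ is monotone and of one sign,

$$\Big|\int\big(e^{\psi(\eta[k]+Q)}-1\big)\,dt\Big|=\Big|\Big[\frac{H(\eta[k]+Q)}P\Big]-\int H(\eta[k]+Q)\,d\Big(\frac1P\Big)\Big|\le\frac3{L^2}.$$

Thus $\mathbb Ee^{\psi(\eta[k]+Q(t_k))}\le1+3/(\tau L)$. The $L|E|$ sampling times are independent, so Markov's inequality finishes the proof. ∎

**Lemma 5.** *Let $f$ have a high peak of order $r$ at $j$, and let $r'$ be an integer with $r\le r'\le K_0L$. There is a set $U\subset I_{r'}$ with $|U\cap I_r|\ge c_0r$ and the following property. For each integer $1\le\varrho\le r'$ there are a union $E_\varrho\subset I_\varrho$ of steep blocks and a union $E^+_\varrho$ of blocks meeting $I_\varrho$ such that*

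- *$|f'|\le L^2+1$ on $I_\varrho\setminus E_\varrho^+$;*
- *$|E_\varrho|$ and $|E_\varrho^+|$ differ from $|U\cap I_\varrho|$ by at most $150\kappa r'$.*

*Proof.* Let $P$ and $P_r$ be the Taylor polynomials of $f'$ at $j$ of degrees $24r'$ and $24r$. Put $U=\{t\in I_{r'}:|P(t)|>L^2\}$.

We use Remez's inequality [13] in the following form. A polynomial of degree at most $N$ that is bounded by $X$ outside a fraction $s<1$ of an interval is bounded on the whole interval by $X\big(\frac{1+\sqrt s}{1-\sqrt s}\big)^N$.

Now $|P_r(t_0)|\ge\alpha e^{r-1}-1\ge2L^2e^{r/2}$. Hence $|P_r|>2L^2$ on a fraction $s\ge\tanh^2(1/96)>c_0$ of $I_r$. By Lemma 2(a), these points lie in $U$.

Call a block *exceptional* if it contains a solution of $P=\pm L^2$, a sign change of $P'$, or an endpoint of $I_\varrho$. These blocks have total length at most $2\kappa(72r'+2)\le150\kappa r'$. Every other block that meets $U\cap I_\varrho$ is contained in it and is steep. Let $E_\varrho^+$ consist of all blocks meeting $U\cap I_\varrho$, and $E_\varrho$ of the non-exceptional ones among them. ∎

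#### 3) Counting the competing signals

**Lemma 6.** *Let $0\le i<i_0$, and let $E^+$ be a union of blocks meeting $I_{\varrho_{i+1}}$. The functions $f\in\mathcal F$ with $|f'|\le L^2+1$ on $I_{\varrho_{i+1}}\setminus E^+$ split into at most*

$$\exp\big((1+\epsilon)^2RL|E^+|+KL\log L\big)$$

*classes of functions that are pairwise close on $I_{\varrho_i}$.*

*Proof.* Take $w$ from Lemma 1 with $I=I_{\varrho_i}$, $\sigma=\epsilon\pi$, $n=\lceil RL\rceil$ and our $W$. Then $F=f'w$ lies in the real Paley–Wiener space $\mathsf{PW}$ of bandwidth $(1+\epsilon)\pi$, and

$$\|F\|_2\le Le^{RL},\qquad\|F\|_{L^2(\mathbb R\setminus E^+)}\le L^3.$$

On $\mathsf{PW}$ we have $\|\cdot\|_\infty\le2\|\cdot\|_2$.

Define the operator $\mathcal T$ on $\mathsf{PW}$ by $\langle\mathcal TF,F\rangle=\int_{E^+}F^2$. Its eigenvalues lie in $[0,1]$. Its trace is $(1+\epsilon)|E^+|$, because the reproducing kernel equals $1+\epsilon$ on the diagonal. Let $V$ be the span of the eigenvectors with eigenvalue above $1/(1+\epsilon)$. Then

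$$\dim V\le(1+\epsilon)^2|E^+|.$$

Write $F=F_1+F_2$ with $F_1\in V$ and $F_2\perp V$. We have

$$\tfrac\epsilon{1+\epsilon}\|F_2\|_2^2\le\langle F-\mathcal TF,F\rangle\le L^6,$$

so $\|F_2\|_\infty\le L^4$.

The possible $F_1$ split into at most $(3L^5e^{RL})^{\dim V}$ classes of uniform diameter at most $4L^{-4}$. For $|z-j|\le e\varrho_i$ we have $|F_2(z)|\le L^4e^{2\pi e\varrho_i}\le e^{22\varrho_i}$. By Lemma 2(b), the possible $F_2$ split into at most $e^{KL\log L}$ classes of diameter at most $3L^{-4}$ on $I_{\varrho_i}$.

Since $w\ge1/2$ on $I_{\varrho_i}$, the derivatives $f'$ in each joint class have diameter at most $14L^{-4}$ there. Apply $(*)$, and note that $|E^+|\le KL$. ∎

**Proposition 2.** *Fix $j$ and the noise sequence. With probability at least $1-e^{-cL}$, no $f\in\mathcal F$ with a high peak at $j$ satisfies $\Psi_B(f)>\Gamma$ for all blocks $B\subset I_{M/2}$.*

*Proof.* We divide these functions into finitely many deterministic classes. The members of a class share a set $E$ of steep blocks and are pairwise close on $E$. We then apply Lemma 4 to one member of each class.

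*Orders $r\le\theta L$.* Use Lemma 5 with $r'=\varrho=r$. The set $E=E_r$ has $|E|\ge c_0r/2$, and there are at most $e^{Kr}$ possible sets $E$. By (7), the total probability for order $r$ is at most

$$\exp\big(600r^2+Kr-\Gamma c_0Lr/2\big)\le e^{-cLr},$$

because $600r\le\Gamma c_0L/4$. Now sum over $r$.

*Orders $r>\theta L$.* Use Lemma 5 with $r'=\varrho_{i_0}$, and put $m_i=|U\cap I_{\varrho_i}|$. Then $m_0\ge c_0\theta L$ and $m_{i_0}\le2K_0L$. By the choice of $i_0$, some $i<i_0$ has $m_{i+1}\le(1+\epsilon)m_i$.

Put $E=E_{\varrho_i}$ and $E^+=E^+_{\varrho_{i+1}}$. Since $150\kappa r'\le\epsilon m_i$,

$$|E|\ge(1-\epsilon)m_i\ge c_0\theta L/2,\qquad|E^+|\le(1+2\epsilon)m_i\le\frac{1+2\epsilon}{1-\epsilon}|E|.$$

There are at most $e^{KL}$ triples $(i,E,E^+)$. By Lemmas 4 and 6, each contributes at most

$$\exp\Big(-\Big(\Gamma-\frac{(1+\epsilon)^2(1+2\epsilon)}{1-\epsilon}R\Big)L|E|+KL\log L\Big)\le e^{-cL^2}.\qquad∎$$

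This proof used only $\int e^\psi=1$ and $\Gamma>R$ from (4).

#### 4) The algorithm and its guarantee

Choose $x_0\in(0,\alpha/2]$ with $x_0(6+8/(\alpha\kappa))\le\tau/2$, and put $\delta=\frac16\min_{|x|_{\mathbb T}\ge x_0}\Theta(x)>0$.

> **Algorithm 1.** Return any $\tilde g\in\mathcal G$ such that, on every block contained in $[-2M,S+2M]$, the average of $\psi(y[k]-\tilde g(t_k))$ exceeds $\Gamma$ and the average of $\xi(y[k]-\tilde g(t_k))$ exceeds $1-\delta$.

**Theorem 2 (Unlimited Sampling with Arbitrary Noise).** *Let $\mu$ be aperiodic, $0<R<C\le\infty$, $\tau\in(0,1]$ and $\alpha\in(0,1/2)$. There is $c>0$ such that the following holds for all large $L$, all $\mathsf{DR}\le e^{RL}$ and all $S\ge0$. With probability at least $1-(S+1)e^{-cL}$ over the clock (3) and the noise, Algorithm 1 recovers every $g\in\mathcal G$ on $[0,S]$ with accuracy $\alpha$.*

*Proof.* The candidate $\tilde g$ passes a block $B$ exactly when $f=g-\tilde g\in\mathcal F$ has $\Psi_B(f)>\Gamma$ and $\Xi_B(f)>1-\delta$. We exclude four kinds of event, none of which depends on $g$. Each has probability at most $e^{-cL}$ for a given block or a given $j$.

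*(i) The function $f=0$ fails on a block.* Apply Hoeffding's inequality, (4) and (5).

*(ii) A function with a high peak at $j$ passes all blocks in $I_{M/2}$.* This is Proposition 2.

*(iii) A function with a low peak at $j$ passes the block $B$ containing $t_0$.* By (6) and the Schwarz lemma, $|f'(t_0+z)-f'(t_0)|\le28a|z|$ for $|z|\le1/7$. Since $2\kappa\le1/60$,

$$a/2\le|f'|\le3a/2\quad\text{on }B.\tag{8}$$

So $f(B)$ meets at most $\frac32a|B|+2$ of the intervals $[n-x_0,n+x_0]$, $n\in\mathbb Z$. Each has a preimage in $B$ of length at most $4x_0/a$. Hence $|f|_{\mathbb T}\le x_0$ on a subset of $B$ of measure at most

$$x_0|B|\big(6+8/(\alpha\kappa)\big)\le\tau|B|/2.$$

The expected fraction of the samples of $B$ in this subset is at most $1/2$. By (5), $\mathbb E\,\Xi_B(f)\le1-3\delta$, and Hoeffding's inequality gives $\mathbb P(\Xi_B(f)>1-2\delta)\le e^{-cL}$.

Replacing $f$ by a close function changes $\Xi_B$ by at most $K/L$. By (7), a union bound over $e^{KL^{2/3}}$ classes and boundedly many blocks $B$ suffices.

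*(iv) A function passes a block $B$ although $|f'|<\alpha$ on $B$ and $|f|_{\mathbb T}>\alpha$ somewhere in $B$.* Such a function has $|f|_{\mathbb T}\ge x_0$ throughout $B$, so $\mathbb E\,\Xi_B(f)\le1-6\delta$. Modulo $1$, these functions are uniformly Lipschitz. They therefore split into boundedly many classes on which $\Xi_B$ varies by at most $\delta$. Apply Hoeffding's inequality to one member of each class.

We exclude these events for all tested blocks and all $j\in[-M-2,S+M+1]$. After decreasing $c$, the total probability is at most $(S+1)e^{-cL}$.

By (i), the algorithm has an output $\tilde g$. Put $f=g-\tilde g$. Lemma 3, (ii) and (iii) give $|f'|<\alpha$ on $[-1,S+1]$. Then (iv) gives $|f|_{\mathbb T}\le\alpha<1/2$ on $[0,S]$. By continuity, the integer nearest to $f$ is constant there. ∎

### C. Recovery Conditions for Bounded Noise

We now return to the noise model of [1]. In our units, the bound $\nu\lambda$ is $\nu/2$.

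**Theorem 3.** *Let $0<\nu<1/2$ and $0<R<\log\frac1{2\nu}$. For every large integer $L$ there is a periodic clock with $t_k\in[k/L,(k+1)/L)$ and the following property. Let $\mathsf{DR}\le e^{RL}$, $g\in\mathcal G$ and $\|\eta\|_\infty\le\nu/2$, and let $J$ be any interval, possibly $\mathbb R$. If $\tilde g\in\mathcal G$ satisfies $|y[k]-\tilde g(t_k)|_{\mathbb T}\le\nu/2$ for all $t_k$ within distance $KL$ of $J$, then $\tilde g$ recovers $g$ on $J$ with accuracy $\nu+L^{-1/2}$.*

*For $R>\log\frac1\nu$, no clock of density $L$ has this property.*

*Proof.* Choose $\Gamma>R$ with $2\nu e^\Gamma<1$. Choose a trigonometric polynomial $\psi$ with $\int e^\psi=1$ and $\psi>\Gamma$ on $[-\nu,\nu]$. Use the construction above with $\tau=1$, $\alpha=1/4$ and the zero noise sequence.

Let $\mathcal E_j$ be the event that some $f\in\mathcal F$ with a peak at $j$ of height $a\ge\sqrt L$ satisfies $|f(t_k)|_{\mathbb T}\le\nu$ for all $t_k\in I_{M/2}$. High peaks contribute at most $e^{-cL}$, by Proposition 2.

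For a low peak, put $\nu'=(\nu+1/2)/2$. By (8), $f(B)$ contains at least $a|B|/4$ full periods. So $|f|_{\mathbb T}>\nu'$ on a subset of $B$ of measure at least $(1-2\nu')|B|/6$. All samples miss this subset with probability at most $\exp(-(1-2\nu')L|B|/6)$. A union bound over the classes in (7) gives $\mathbb P(\mathcal E_j)\le e^{-cL}$.

Now repeat the jitter with time period $\ell\lceil2M/\ell\rceil$. This period is an integer, it preserves the blocks, and it is at least $2M$. The jitters inside each $I_{M/2}$ remain independent, and $\mathcal E_j$ is periodic in $j$. Only $O(L)$ distinct events remain, so some clock avoids all of them.

For this clock, $f=g-\tilde g$ has $|f(t_k)|_{\mathbb T}\le\nu$ within distance $KL$ of $J$. By Lemma 3, $|f'|<\sqrt L$ within distance $1$ of $J$. Every point is within $1/L$ of a sample, so $|f|_{\mathbb T}\le\nu+L^{-1/2}<1/2$ on $J$.

The last assertion follows from Theorem 1 with $J=[0,S]$, $S\gg L$, and noise uniform on $[-\nu/2,\nu/2]$. This noise has $C=\log\frac1\nu$. ∎

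## V. Efficient Reconstruction

Algorithm 1 is an exhaustive search. We now give two constructive methods. We count arithmetic operations and evaluations of fixed functions.

### A. The Optimal Rate in Polynomial Time

The following clock can be realized by parallel converters, each running just above the Nyquist rate, with small relative delays.

**Theorem 4.** *Let $\mu$ be aperiodic, $0<R<C$, $\alpha\in(0,1/2)$ and $d>0$. For large $L$ there are a random periodic clock of density at most $L$ and a decoder with the following property. If $\mathsf{DR}\le e^{RL}$ and $S\le L^d$, then with probability at least $1-L^{-d}$ every $g\in\mathcal G$ is recovered on $[0,S]$ with accuracy $\alpha$. The decoder uses the samples in $[-L^4,S+L^4]$ and $L^{O(1)}$ operations.*

*Proof.* Take $\psi,\Gamma$ from (4), and choose $T_0<1$ and $R'<\Gamma$ with $R<T_0R'$. Put

$$\gamma=\tfrac13\min(\mathbb E\psi(\eta)-\Gamma,\ \Gamma-R',\ 1),\qquad K_2=2/\gamma,\qquad\zeta=\gamma/(4\|\psi'\|_\infty).$$

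Let $m=\lceil K\log L\rceil$ with $K$ large, and draw $u_1,\dots,u_m$ independently and uniformly from $[0,1]$.

*Step 1: estimating one slope.* Call $m$ noise values $\eta_l$ *good* if $\frac1m\sum_l\psi(\eta_l)\ge\Gamma+2\gamma$ and

$$\frac1m\sum_l\psi(\eta_l+x+su_l)\le\Gamma\qquad\text{for all }x\in\mathbb T,\ K_2\le|s|\le2e^{R'm}.$$

For fixed $(x,s)$ in this range, $\mathbb Ee^{\psi(\eta_l+x+su_l)}\le1+2/|s|\le e^\gamma$. So the average exceeds $\Gamma-\gamma$ with probability at most $e^{-(\Gamma-2\gamma)m}$. A $\zeta$-net of $O(e^{R'm})$ pairs, together with Hoeffding's inequality, shows that the values are good with probability at least $1-e^{-cm}$.

Suppose we observe $z_l=\eta_l+x+su_l+e_l$ with good noise, $|s|\le X\le e^{R'm}$ and $|e_l|\le\zeta$. Maximize $\frac1m\sum_l\psi(z_l-\hat x-\hat su_l)$ over a $\zeta$-grid in $\mathbb T\times[-X,X]$. The grid point nearest to $(x,s)$ scores more than $\Gamma+\gamma$. Any point with $|\hat s-s|\ge K_2$ scores at most $\Gamma+\gamma/4$. Thus the maximizer satisfies $|\hat s-s|<K_2$.

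*Step 2: refining all slopes.* We use the standard oversampling formula [14],

$$g'(t)=\sum_ng'(nT_0)\,\varphi(t-nT_0).$$

Here $\hat\varphi=T_0$ near $[-\pi,\pi]$, and $\hat\varphi$ is supported in $(-\pi/T_0,\pi/T_0)$. Choosing $\hat\varphi$ in the Gevrey class of order $2$ gives $|\varphi(t)|+|\varphi'(t)|\le Ke^{-c\sqrt{|t|}}$.

Suppose that we have estimates $v_n$ with $|v_n-g'(nT_0)|\le D_i$, where $D_i\ge1$, for all $nT_0$ in an interval $J_i$. Initially $v_n=0$, $D_0=\pi e^{RL}$ and $J_0=[-L^4,S+L^4]$. Let $G$ be a primitive of $\sum_{nT_0\in J_i}v_n\varphi(\cdot-nT_0)$, and put $f=g-G$.

Obtain $J_{i+1}$ by removing length $L^3$ from each end of $J_i$. Within distance $1$ of $J_{i+1}$, the omitted terms contribute at most $1$ to $f'$ and $f''$. Hence $|f'|,|f''|\le K_1D_i$ there, for a constant $K_1\ge1$.

Put $D_*=\max(\zeta^{-1},2K_1K_2)^3$. While $D_i\ge D_*$, set

$$X_i=\min(e^{R'm},D_i^{1/3}),\qquad h_i=X_i/(K_1D_i),$$

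and use the samples at $nT_0+h_iu_l$ for $l\le m$. After subtracting $G$, they have the form of Step 1 with $s=h_if'(nT_0)$, $|s|\le X_i$ and $|e_l|\le X_i^2/D_i\le\zeta$. The new estimate $G'(nT_0)+\hat s/h_i$ therefore has error at most

$$D_{i+1}=K_1K_2D_i/X_i\le D_i/2.$$

The sequence $D_i$ is deterministic, so the clock is not adaptive. There are at most $(1+o(1))RL/(R'm)$ rounds with $D_i\ge e^{3R'm}$, followed by $O(m)$ further rounds. The rounds use $(1+o(1))RL/(R'T_0)$ samples per unit time. Their number is $o(L)$, so at the end $|f'|\le K_1D_*$ on $[-1,S+1]$.

*Step 3: the remaining offset.* Add a uniform grid of $K_3m$ points per period $T_0$, and split it into groups of $m$ consecutive points. For a large constant $K_3$, the function $f$ varies as little as we wish over two adjacent groups.

On each group, maximize $\sum_k\xi(y[k]-G(t_k)-x)$ over a fixed fine grid of $x\in\mathbb T$. Apply Hoeffding's inequality to the finitely many Fourier moments of the noise that occur in $\xi$. By (5), the maximizer is within $\alpha/4$ of $f$ modulo $1$, except with probability $e^{-cm}$. Unwrap these estimates by continuity and add them to $G$.

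The total density is less than $L$ because $R<T_0R'$. There are $O((S+L^4)L)$ groups in all, so for large $K$ the total failure probability is at most $L^{-d}$. Each search has $O(e^{R'm})=L^{O(1)}$ candidates. ∎

### B. Recovery on the Uniform Grid

Here an energy bound replaces the amplitude bound. Note that $\|g\|_\infty\le\|g\|_2$ for $g\in\mathcal B\cap L^2$.

**Theorem 5.** *Let $\mu$ be any law other than the uniform one, and let $\alpha>0$. Let $\mathsf{DR}$ be large, $r=\lceil\log\mathsf{DR}\rceil$, $L\ge Kr$ and $t_k=k/L$. There is an algorithm, running in time polynomial in $L$, $S$ and $\mathsf{DR}$, that uses the samples in $[-Kr\,\mathsf{DR}^2,S+1]$ and has the following property. With probability at least*

$$1-Kr^2(S+\mathsf{DR}^2)e^{-cL/r},$$

*its output satisfies $|\tilde g-g|\le\alpha$ on $[0,S]$ for every $g\in\mathcal B$ with $\|g\|_2\le\mathsf{DR}/2$.*

In particular, $L=O(\log^2\mathsf{DR})$ suffices for $S\le\mathsf{DR}^{O(1)}$.

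*Proof.* Choose $q\ge1$ with $\hat\mu(q)\ne0$. We may assume $\alpha\le1/(12q)$. Put $\zeta=\alpha|\hat\mu(q)|/(4\pi q)$, and choose a new constant $\kappa\in(0,1)$ with $8\alpha(e^{1152\kappa}-1)\le\zeta/2$.

Divide the samples into consecutive groups of $\ell=\lfloor\kappa L/r\rfloor$. By Hoeffding's inequality, with the stated probability the average of $e^{2\pi iq\eta[k]}$ over every group in the record is within $\alpha|\hat\mu(q)|/2$ of $\hat\mu(q)$. Assume that this holds.

*Tracking.* Let $s$ be the last sampling time of a group. Suppose we know $g$ to within $\alpha$ at the grid points of $[s-r,s]$. By linear programming, find a polynomial $P$ of degree at most $24r$ within $2\alpha$ of these estimates. One exists, because by Lemma 2(a) the Taylor polynomial $P_0$ of $g$ at $s$ is within $e^{-2r}$ of $g$ on $[s-r,s+r]$.

The difference $Q=P-P_0$ is at most $4\alpha$ in absolute value at the grid points. The Markov polynomial inequality [13] gives $\|Q'\|\le1152r\|Q\|$ in the uniform norm on $[s-r,s]$. For $L\ge2304r$ it follows that $\|Q\|\le8\alpha$. Applying the inequality to all derivatives gives

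$$|Q(s+t)-Q(s)|\le8\alpha(e^{1152rt}-1)\qquad(t\ge0).$$

So on $[s,s+\ell/L]$, the function $g-P$ is within $\zeta$ of the constant $x=g(s)-P(s)$, and $|x|\le3\alpha$.

Over the next group, compute

$$Z=\frac1{\ell\,\hat\mu(q)}\sum_ke^{2\pi iq(y[k]-P(t_k))}.$$

Then $|Z-e^{2\pi iqx}|\le\alpha$ and $|2\pi qx|\le\pi/2$. Hence $\hat x=\arg Z/(2\pi q)$ is within $\alpha/4$ of $x$. The estimate $P+\hat x$ has error at most $\alpha/4+\zeta\le\alpha$ on $[s,s+\ell/L]$, and the induction continues.

*Initialization.* Choose $2\lceil3\,\mathsf{DR}^2/\alpha^2\rceil+1$ starting points $s<0$ at ends of groups, with spacings between $r+1$ and $r+2$. From each, run the tracker with initial estimates $0$. A run whose linear program is infeasible outputs $0$.

On each of the disjoint intervals $J=[s-r,s]$ we have $\sup_Jg^2\le\int_J(2g^2+g'^2)$. The sum of these integrals is at most $(2+\pi^2)\|g\|_2^2\le3\,\mathsf{DR}^2$. Thus $|g|\le\alpha$ on more than half of the intervals, and the corresponding runs are correct. Output the pointwise median of all runs. ∎

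## VI. Conclusion

### A. Summary of Results

For a fixed noise law, the optimal oversampling factor of a modulo converter is asymptotic to $\log\mathsf{DR}/C$. This holds for worst-case signals and without side information. It is attained by an arbitrarily small jitter, and also in polynomial time by interleaving. The polynomial dynamic range (1) becomes exponential in $L$, under both random and adversarial noise.

### B. Future Directions

- **The uniform grid.** Our sharp results use a nonuniform clock. Proposition 1 shows that this is unavoidable for records with fewer than order $\mathsf{DR}$ samples. We have not decided whether the uniform grid attains $\log\mathsf{DR}/C$ on longer records. Theorem 5 needs an extra logarithm and an energy bound.
- **The last bit.** For adversarial noise, the optimal rate lies between $\log\frac1{2\nu}$ and $\log\frac1\nu$. Its exact value remains open.
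- **Fast decoding under small jitter.** Theorem 4 uses tightly clustered samples. We do not have a polynomial-time decoder at capacity for the clock (3).
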